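\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\tr}{{\rightarrow}}
\newcommand{\Psim}{P_{\mathrm{sim}}}
\newcommand{\Rsim}{R_{\mathrm{sim}}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\Sim}{\mathit{Sim}}
\newcommand{\Old}{\mathit{Old}}
\newcommand{\Remove}{\mathit{Remove}}
\newcommand{\Count}{\mathit{Count}}
\newcommand{\Split}{\mathit{Split}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wt}[1]{\lVert #1\rVert}
\DeclareMathOperator{\pre}{pre}

\begin{document}

\title{\Large\bf A Short Proof for an Efficient Simulation Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
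The cost of computing the simulation preorder can be tied to the size of
the quotient that it defines. Write $\Sigma$ for the states of a Kripke
structure, $\tr$ for its transitions and $\Psim$ for its simulation
equivalence classes. Ranzato and Tapparo proved that their algorithm
$\SA$ computes the preorder in $O(|\Psim||\tr|)$ time and
$O(|\Psim||\Sigma|\log|\Sigma|)$ bits of space. Their proof uses abstract
interpretation, two auxiliary algorithms and a cost analysis in eight
parts. Later treatments avoid abstract interpretation but are still long.
We give a short, self-contained proof of the same theorem for the same
algorithm. Correctness follows from one loop invariant with three
clauses. The time bound follows from one counting argument: $\SA$ cuts
rectangles out of two shrinking relations, each rectangle costs at most
its perimeter, and disjoint rectangles on a grid have a small total
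perimeter.
\end{abstract}

\section{Introduction}

Model checkers cope with large state spaces by merging states that the
specification language cannot tell apart. For universal logics such as
$\mathrm{ACTL}^*$ one may merge simulation equivalent states
\cite{GL94,BG03}, which can give a much smaller model than merging
bisimilar ones. Simulations serve the same purpose for word and tree
automata \cite{ABHKV08}. In these applications the equivalence classes
may be far fewer than the states, and a good algorithm should profit
from this.

\paragraph*{State of the Art.}
Consider a Kripke structure with states $\Sigma$, transitions $\tr$ and
simulation equivalence classes $\Psim$. Henzinger, Henzinger and Kopke
\cite{HHK95} and Bloom and Paige \cite{BP95} obtain the simulation
preorder in $O(|\Sigma||\tr|)$ time, storing a set of candidate
simulators for each state. Bustan and Grumberg \cite{BG03} and Gentilini,
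Piazza and Policriti \cite{GPP03,GP08} save space by working with blocks
of states, the latter in $O(|\Psim|^2|\tr|)$ time. The algorithm $\SA$ of
Ranzato and Tapparo \cite{RT10} takes $O(|\Psim||\tr|)$ time and
$O(|\Psim||\Sigma|\log|\Sigma|)$ bits.

The proof in \cite{RT10} characterizes the preorder as a forward complete
shell, shows that a basic algorithm computes this shell, and reaches
$\SA$ by two refinements. The running time is then bounded in eight
parts, one of which is an induction over a poset of selected blocks.
Abdulla et al.\ \cite{ABHKV08} adapted $\SA$ to labelled transition
systems. Their version has a direct correctness proof, given as a series
of lemmas in Hol\'{\i}k's thesis \cite[Chapter~2]{Hol10}, and its cost
analysis is summarized by Hol\'{\i}k and \v{S}im\'a\v{c}ek \cite{HS09}.
C\'ec\'e \cite{Cec13} obtained the same time bound from a theory of
block-definable relations and refiners. Ranzato \cite{Ran14} lowered the
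space to $O(|\Psim|^2\log|\Psim|+|\Sigma|\log|\Sigma|)$ bits at the price
of a factor $\log|\Sigma|$ in time, and C\'ec\'e \cite{Cec17} removed that
factor using maximal transitions and a notion of stability between
preorders.

\paragraph*{Main Contributions.}
We prove the correctness and both bounds of $\SA$, for any order of
selection of the blocks, without using any result from these papers.
Three things make the proof short.
\begin{itemize}
\item[--] We view every set by which $\SA$ splits blocks as a difference
of two sets that are upward closed for the simulation preorder. One
invariant (Lemma~\ref{inv}) then handles the final algorithm directly. We
never need the current relation to be transitive or antisymmetric, or the
current partition to be stable in any sense.
\item[--] We measure progress on pairs of states, where splitting a block
changes nothing. There is then no need to follow the ancestry of blocks,
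and one inequality on rectangles (Lemma~\ref{perimeter}) pays for all the
work except the creation of blocks.
\item[--] We let the creation of a block cost linear time. A block is
then a plain record that is copied when the block splits, and neither
constant-time moves between blocks nor resizable matrices are needed.
\end{itemize}

The contribution is the proof, and several of its ingredients are
inherited. The algorithm is that of \cite{RT10}, as are the auxiliary
sets that we call $\Old$ and clause~(iii) of the invariant. Its counters
go back to \cite{PT87,HHK95}. Upward closure of the candidate sets
appears in \cite{RT10} as membership in the shell, and in \cite{Cec13} as
stability with respect to a simulation. The fact that no pair of blocks
is processed twice underlies the earlier time analyses, and
Lemma~\ref{perimeter} is a common form of the two counting observations
stated in \cite{HS09}.

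\section{Background}

\subsection{Preliminaries}

\paragraph*{Partitions.}
The members of a partition $P$ of $\Sigma$ are called blocks, and $P(x)$
is the block of the state $x$. For $Z\subseteq\Sigma$, the partition
$\Split(P,Z)$ consists of the nonempty sets among $B\cap Z$ and
$B\setminus Z$, for $B\in P$. Thus $Z$ is a union of blocks of
$\Split(P,Z)$.

\paragraph*{Kripke Structures.}
We fix a finite Kripke structure $(\Sigma,\tr,\ell)$, where the relation
$\tr\subseteq\Sigma\times\Sigma$ need not be total and $\ell$ labels the
states. The partition $P_\ell$ groups the states by label. For
$X\subseteq\Sigma$, let $\pre(X)$ be the set of states with a transition
into $X$. The input consists of $P_\ell$ and the list of predecessors of
each state. As in \cite{RT10}, it is not counted in the space bound. Time
is measured on a RAM with words of $O(\log|\Sigma|)$ bits.

\subsection{Simulation Preorder and Equivalence}

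A relation $R\subseteq\Sigma\times\Sigma$, with
$R(x)=\{x'\mid(x,x')\in R\}$, is a \emph{simulation} if for all
$x,y\in\Sigma$:
\begin{itemize}
\item[(a)] $R(x)\subseteq P_\ell(x)$;
\item[(b)] $x\rightarrow y$ implies $R(x)\subseteq\pre(R(y))$.
\end{itemize}
The identity is a simulation, and so are unions and compositions of
simulations. Hence there is a largest simulation $\Rsim$, and it is a
preorder. We write $x\leq x'$ for $(x,x')\in\Rsim$. The partition $\Psim$
groups $x$ with $x'$ when $x\leq x'$ and $x'\leq x$.

A set $X\subseteq\Sigma$ is \emph{upward closed} if $x\in X$ and
$x\leq x'$ imply $x'\in X$. Examples are $\Sigma$ and, by~(a), the blocks
of $P_\ell$.

\begin{lemma}\label{up}
If $X$ and $Y$ are upward closed, then $X\cap Y$ and $\pre(X)$ are upward
closed, and $X\setminus Y$ is a union of blocks of $\Psim$.
\end{lemma}
\begin{proof}
The claim on $X\cap Y$ is clear. If $x\rightarrow y\in X$ and $x\leq x'$,
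then (b) gives $x'\rightarrow y'$ with $y\leq y'$, so $y'\in X$ and
$x'\in\pre(X)$. The last claim holds because equivalent states belong to
the same upward closed sets.
\end{proof}

\section{The Simulation Algorithm}

\subsection{The Algorithm}

The algorithm is shown in Figure~\ref{alg}. It keeps a partition $P$ and
two sets of states for each block $B$. The set $\Sim(B)$ holds the
candidates for simulating the states of $B$, and $\Old(B)$ is a possibly
outdated copy of $\pre(\Sim(B))$. An iteration refreshes one copy and
withdraws the states that dropped out of it from the candidates of the
predecessors of $B$. At line~7, $B$ still denotes the set of states
selected at line~3, even if line~6 has split it.

\begin{figure}[ht]
\centering
\fbox{\begin{tabular}{r@{\quad}l}
{\scriptsize 1} & $P:=P_\ell$;\\
{\scriptsize 2} & \textbf{forall} $B\in P$ \textbf{do}
   $\{\Sim(B):=B;\ \Old(B):=\Sigma;\}$\\
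{\scriptsize 3} & \textbf{while} some $B\in P$ has
   $\Old(B)\neq\pre(\Sim(B))$ \textbf{do}\\
{\scriptsize 4} & \qquad $Z:=\Old(B)\setminus\pre(\Sim(B))$;\\
{\scriptsize 5} & \qquad $\Old(B):=\pre(\Sim(B))$;\\
{\scriptsize 6} & \qquad $P:=\Split(P,Z)$;\quad
   // both parts of a split block inherit its $\Sim$ and $\Old$\\
{\scriptsize 7} & \qquad \textbf{forall} $C\in P$ with
   $C\cap\pre(B)\neq\varnothing$ \textbf{do}
   $\Sim(C):=\Sim(C)\setminus Z$;
\end{tabular}}
\caption{The algorithm $\SA$.}\label{alg}
\end{figure}

This is the algorithm $\SA$ of \cite[Figure~4]{RT10}, with its
bookkeeping postponed to Section~\ref{ds}. In the notation used there,
$\Sim(B)$ is $\cup\mathit{Rel}(B)$, $\Old(B)$ is the logical variable
$\mathrm{pre}\mathit{PrevRel}(B)$, and $Z$ is the remove set of $B$.

For a state $x$ we abbreviate $\Sim(P(x))$ to $\Sim(x)$ and $\Old(P(x))$
to $\Old(x)$. Line~6 changes none of these sets. Two facts can be read
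off the code.
\begin{itemize}
\item[(F1)] $\Sim(x)$ only shrinks. It is always a union of current
blocks, since $Z$ is such a union after line~6.
\item[(F2)] $\Old(x)$ is $\Sigma$ or a value that $\pre(\Sim(x))$ had at
some earlier moment. Hence it contains $\pre(\Sim(x))$ and only shrinks,
and the set $Z$ at line~4 is nonempty.
\end{itemize}

\begin{example}
Take the structure of \cite[Example~3.2]{RT10}, with transitions
$1\rightarrow1$, $1\rightarrow3$, $2\rightarrow3$, $3\rightarrow4$,
$4\rightarrow4$ and $P_\ell=\{123,4\}$, where $123$ stands for
$\{1,2,3\}$. Selecting $B=123$ gives $Z=34$, separates $12$ from $3$ and
sets $\Sim(12)=12$. Selecting $B=12$ then gives $Z=2$, separates $1$ from
$2$ and sets $\Sim(1)=1$. Selecting $B=4$ gives $Z=12$ and sets
$\Sim(3)=3$. All the copies are now up to date, and the only nontrivial
pair left is $2\leq1$.\qed
\end{example}

\subsection{Correctness}

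\begin{lemma}\label{inv}
Whenever line~3 is reached, the following hold for all states $x$ and $y$:
\begin{itemize}
\item[{\rm(i)}] $\Sim(x)$ and $\Old(x)$ are upward closed;
\item[{\rm(ii)}] $\Psim(x)\subseteq P(x)\subseteq\Sim(x)$;
\item[{\rm(iii)}] $x\rightarrow y$ implies $\Sim(x)\subseteq\Old(y)$.
\end{itemize}
\end{lemma}
\begin{proof}
Initially $P(x)=\Sim(x)=P_\ell(x)$ and $\Old(x)=\Sigma$, so the three
clauses hold. Consider an iteration that selects $B$, and let $T$ and $S$
be the values of $\Old(B)$ and $\pre(\Sim(B))$ at its start. By (i) and
Lemma~\ref{up}, both are upward closed. So line~5 preserves (i), and the
split by $Z=T\setminus S$ cuts no block of $\Psim$.

Let $C$ be a block treated at line~7, and take $x\rightarrow y$ with
$x\in C$ and $y\in B$. By (iii) we have $\Sim(C)\subseteq T$, so that
\[
\text{line~7 replaces }\Sim(C)\text{ by }\Sim(C)\cap S.
\]
This set is upward closed, which gives (i). By (ii), $y$ was in $\Sim(B)$
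at the start, so $x\in S$ and $x\notin Z$. Since $P$ has been split by
$Z$, the whole of $C$ is disjoint from $Z$ and stays inside $\Sim(C)$,
which gives (ii). Finally, $\Old(y)$ changes only for $y\in B$, where it
becomes $S$, and by the displayed statement every predecessor $x$ of such
a $y$ now has $\Sim(x)\subseteq S$. Together with (F1), this gives (iii).
\end{proof}

\begin{theorem}\label{correct}
$\SA$ terminates with $P=\Psim$ and $\Sim(x)=\Rsim(x)$ for every state $x$.
\end{theorem}
\begin{proof}
By (F2) each iteration strictly shrinks some $\Old(y)$, so the loop ends.
At that point $\Old(y)=\pre(\Sim(y))$ for all $y$, and (iii) is
condition~(b) for the relation $\Sim$. Condition~(a) holds by (F1). Hence
$\Sim(x)\subseteq\Rsim(x)$. The converse holds because $\Sim(x)$ is
upward closed and contains $x$. By (ii), two states of one block now
simulate each other, so $P(x)\subseteq\Psim(x)\subseteq P(x)$.
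\end{proof}

\section{Complexity}

\subsection{Data Structures}\label{ds}

Every state has a mark bit and a pointer to its block. A block $B$ is a
record of $O(|\Sigma|)$ words that contains:
\begin{itemize}
\item[--] the list of the states of $B$;
\item[--] the set $\Sim(B)$, as a bit vector indexed by states;
\item[--] for each state $s$, the number $\Count(B,s)$ of successors of
$s$ in $\Sim(B)$;
\item[--] the set $\Remove(B)=\Old(B)\setminus\pre(\Sim(B))$, as a list.
\end{itemize}
The set $\Old(B)$ itself is not stored. The blocks with a nonempty
$\Remove$ list, which are those eligible at line~3, are kept in a work
list. A block enters it when its $\Remove$ list becomes nonempty, or when
it is created with a nonempty one.

The record of an initial block is filled by one pass over the states and
transitions, with $\Remove(B)$ listing the states whose counter is zero.
An iteration then has three steps.

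\begin{description}
\item[Select] (lines 3--5). Take any block $B$ off the work list and copy
its list of states. Let $Z$ be the list $\Remove(B)$, and reset
$\Remove(B)$ to the empty list.

\item[Split] (line 6). Mark the states of $Z$ and run through them. On
meeting a state that is still marked, scan its block $A$, unmarking the
states of $A\cap Z$. If $A\not\subseteq Z$, divide $A$ in two: one part
keeps the record, the other gets a copy, and their state lists and
pointers are rebuilt. In both cases add the block $A\cap Z$ to a list
$\cD$, initially empty. At the end $\cD$ lists the blocks that make up
$Z$.

\item[Prune] (line 7). For each transition $x\rightarrow y$ with $y\in B$
and each $D\in\cD$, let $C=P(x)$ and test whether $D\subseteq\Sim(C)$. By
(F1) one bit decides this, and if the test fails then $D$ is disjoint
from $\Sim(C)$. If it succeeds, clear the bits of $D$ in $\Sim(C)$. Then,
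for each transition $s\rightarrow d$ with $d\in D$, decrement
$\Count(C,s)$ and append $s$ to $\Remove(C)$ if the counter reaches zero.
\end{description}

The counter reaches zero exactly when $s$ leaves $\pre(\Sim(C))$. At that
moment $s$ is in $\Old(C)$, by (F2), and is not yet in $\Remove(C)$. So
the lists keep their stated meaning and contain no repetitions.

\subsection{Space and Time Complexity}

Let the \emph{weight} $\wt{X}$ of a set of states $X$ be $|X|$ plus the
number of transitions that end in $X$. Scanning $X$ and its incoming
transitions takes $O(\wt{X})$ time. Weight is additive on disjoint sets,
and $\wt{\Sigma}=|\Sigma|+|\tr|$. Picture $\Sigma\times\Sigma$ as a
square of side $\wt{\Sigma}$, ruled into a grid by the blocks of $\Psim$.
A \emph{rectangle} is a set $X\times Y$ in which $X$ and $Y$ are nonempty
unions of blocks of $\Psim$, and $\wt{X}+\wt{Y}$ is half its perimeter.

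\begin{lemma}\label{perimeter}
If the rectangles $X_i\times Y_i$ are pairwise disjoint, then
$\sum_i(\wt{X_i}+\wt{Y_i})\leq2\,|\Psim|\,\wt{\Sigma}$.
\end{lemma}
\begin{proof}
Fix $E\in\Psim$. The rectangles with $E\subseteq X_i$ have pairwise
disjoint sides $Y_i$, whose weights thus add up to at most $\wt{\Sigma}$.
Every $X_i$ contains some $E$, so
$\sum_i\wt{Y_i}\leq|\Psim|\,\wt{\Sigma}$. The bound for the $X_i$ is
symmetric.
\end{proof}

\begin{theorem}\label{main}
$\SA$ computes $\Psim$ and $\Rsim$ in $O(|\Psim|(|\Sigma|+|\tr|))$ time
and $O(|\Psim||\Sigma|\log|\Sigma|)$ bits of space. In particular, if
every state is an endpoint of some transition, the time is
$O(|\Psim||\tr|)$.
\end{theorem}
\begin{proof}
The output is correct by Theorem~\ref{correct}. Since $P$ is only refined
and ends as $\Psim$, every block that ever occurs is a union of blocks of
$\Psim$, and exactly $|\Psim|$ records are created. Each record takes
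$O(|\Sigma|)$ words, and so does all the remaining storage. This gives
the space bound.

Creating a record costs $O(\wt{\Sigma})$, either at initialization or
when a block is scanned and divided. The total is
$O(|\Psim|\,\wt{\Sigma})$. We charge all the other work to rectangles cut
out of the two relations
\[
\{(y,z)\mid z\in\Old(y)\}\qquad\text{and}\qquad\{(x,z)\mid z\in\Sim(x)\}.
\]
By (F1) and (F2) both relations only shrink, so the rectangles cut out of
either one during the whole run are pairwise disjoint.
\begin{itemize}
\item[--] An iteration cuts the rectangles $B\times D$, for $D\in\cD$,
out of the first relation, and there is at least one of them. Select
costs $O(|B|)$, the rest of Split costs $O(|Z|)$, and the tests of Prune
cost $O(|\cD|\,\wt{B})$. Together this is
$O\bigl(\sum_{D\in\cD}(\wt{B}+\wt{D})\bigr)$.
\item[--] A successful test in Prune cuts the rectangle $C\times D$ out
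of the second relation, and the updates that follow it cost $O(\wt{D})$.
\end{itemize}
By Lemma~\ref{perimeter}, each kind of work totals
$O(|\Psim|\,\wt{\Sigma})$. If every state is an endpoint of a transition,
then $|\Sigma|\leq2|\tr|$ and $\wt{\Sigma}\leq3|\tr|$.
\end{proof}

Theorem~\ref{main} gives the bounds of \cite[Theorem~7.1]{RT10}. That
statement also takes $|\Sigma|=O(|\tr|)$ for granted, since its proof
absorbs terms $|\Psim||\Sigma|$ into $|\Psim||\tr|$. Isolated states are
in any case harmless. Such a state is simulated by all the states with
its label, and it simulates just those among them that have no successor.
So the isolated states can be set aside before the run and put back
afterwards. This gives $O(|\Psim||\tr|+|\Sigma|)$ time on every input,
with the order on $\Psim$ returned as a list of pairs.

The proof also covers the largest simulation inside an arbitrary initial
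preorder $R_{\mathrm{in}}$. Replace (a) by
$R(x)\subseteq R_{\mathrm{in}}(x)$, let $P$ start as the set of
equivalence classes of $R_{\mathrm{in}}$, and let $\Sim(x)$ start as
$R_{\mathrm{in}}(x)$. Since $\Rsim\subseteq R_{\mathrm{in}}$ and
$R_{\mathrm{in}}$ is transitive, (F1) and Lemma~\ref{inv} hold at the
start, and nothing else changes.

\section{Conclusion}

The theorem of Ranzato and Tapparo rests on two facts. Every splitter is
a difference of upward closed sets, so no simulation class is ever cut.
Apart from the creation of blocks, all the work is paid for by the
perimeters of disjoint rectangles on the grid of those classes. The
argument does not give the smaller space bound of C\'ec\'e \cite{Cec17},
because it keeps a counter for each pair of a block and a state. It would
be interesting to know whether that bound has an equally short proof.

\end{document}
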